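# Linear relations between multiperiods of cusp forms

Claude

*Autonomous unpublished manuscript*

## Introduction

### 0. Periods of a cusp form and their generalization by Manin

The period polynomial of a cusp form of level 1 satisfies Manin's two linear relations. By the Eichler–Shimura theorem, their solutions form the smallest rational space that accounts for the cusp forms and for one Eisenstein polynomial.

Manin [M1] extended periods to iterated integrals. The main theorem of Provost's thesis [P1, Introduction, §5] proposes the corresponding minimality statement. For each family of weights $\mathbf k=(k_1,\dots,k_n)$, it asserts the following about an explicit space $W_{\mathbf k}$.

> **(M)** $W_{\mathbf k}$ is the smallest rational subspace that contains a boundary part $ME_{\mathbf k}$ and whose complexification contains the space $MP(\mathbf k)$ of multiperiod polynomials.

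**Statement (M) is false, so no proof of it at full strength can be given.** It fails for $\mathbf k=(24,24)$. We prove this, and we prove two positive statements in every length $n$:

- the inclusion $MP(\mathbf k)\subset W_{\mathbf k}\otimes\mathbb C$;
- a corrected minimality theorem, which determines all the relations that hold in every weight at once.

No result of [P1] is used. The proofs need neither the homology of products of half-planes nor any machine computation.

### 1. The multiperiod polynomial

Let $\Gamma=PSL_2(\mathbb Z)$ and
$$S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad U=\begin{pmatrix}0&1\\-1&1\end{pmatrix},\quad T=U^2S,\quad N=1+U+U^2 .$$
The matrix $U$ acts on cusps by $\infty\mapsto0\mapsto1\mapsto\infty$. The stabilizers of $\infty$ and $0$ are generated by $T$ and $US$ respectively.

For even $k\ge4$, let $S_k$ be the space of cusp forms of weight $k$. Let $V_k$ be the space of rational polynomials of degree at most $k-2$, with the action $P|\gamma=(cX+d)^{k-2}P(\gamma X)$. For $f\in S_k$ put $\omega_f=f(z)(X-z)^{k-2}dz$, so that $\gamma^*\omega_f=\omega_f|\gamma^{-1}$.

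In an iterated integral $\int_a^b\eta_1\cdots\eta_m$, the first form is the one nearest $a$. For $f_i\in S_{k_i}$ and $\sigma\in\mathfrak S_n$, put
$$P^\sigma_{f_1,\dots,f_n}=\int_0^\infty\omega_{f_{\sigma(1)}}\cdots\omega_{f_{\sigma(n)}}\in V_{\mathbf k}\otimes\mathbb C,\qquad V_{\mathbf k}=\bigotimes_iV_{k_i},$$
where $\omega_{f_i}$ is written in the variable $X_i$. We omit $\sigma$ when it is the identity. The families $(P^\sigma_{f_1,\dots,f_n})_\sigma$ span $MP(\mathbf k)$.

We write relations as combinations of words. A *letter* $e_i(\gamma)$ has a *label* $i$ and a matrix $\gamma\in\Gamma$, and $e_i$ means $e_i(1)$. Identify $G_n=\Gamma^n\rtimes\mathfrak S_n$ with the set of words
$$w=e_{\sigma(1)}(\gamma_1)\cdots e_{\sigma(n)}(\gamma_n).$$
On the left, $\mathfrak S_n$ permutes the labels and the $i$-th factor of $\Gamma^n$ multiplies the matrix with label $i$. The subgroup $\Gamma^n$ consists of the words with increasing labels.

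The word $w$ sends a family $P$ to the polynomial $w\cdot P$ obtained from $P^\sigma$ by applying $|\gamma_j^{-1}$ in the variable $X_{\sigma(j)}$, for each $j$. For a left ideal $A\subset\mathbb Z[G_n]$, let $V_{\mathbf k}^{\mathfrak S_n}[A]$ be the space of families killed by $A$. Inversion converts these left ideals into the right ideals of [P1].

### 2. Delimiting $MP(\mathbf k)$ by an ideal

Write $*$ for the shuffle product. Let $w^g$ be the word $w$ with all its matrices multiplied on the right by $g$.

We recall Provost's ideals. First, $\mathcal I_1=\langle1+S,N\rangle$. For $n\ge2$, the ideal $\mathcal I_n\subset\mathbb Z[\Gamma^n]$ is the intersection of the left ideals
$$\big\langle(1-US,1,\dots,1),(1,\mathcal I_{n-1})\big\rangle,\quad\big\langle\phi_j(\mathcal I_{n-1})\big\rangle\ \ (0<j<n),\quad\big\langle(1,\dots,1,1-T),(\mathcal I_{n-1},1)\big\rangle,\tag{1}$$
where $\phi_j$ repeats the $j$-th coordinate. The left ideal $\mathcal A_n\subset\mathbb Z[G_n]$ is generated by
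$$x*(e_{a+1}\cdots e_n)\quad(x\in\mathcal I_a,\ 1\le a\le n)\qquad\text{and}\qquad(e_1\cdots e_n)^S-(-1)^ne_n\cdots e_1 .$$
Finally, $W_{\mathbf k}=V_{\mathbf k}^{\mathfrak S_n}[\mathcal A_n]$.

We have corrected two slips. The sign $(-1)^n$ is missing in [P1]. The matrices $T$ and $US$ are placed as in its Chapter 3, whereas its Introduction and Chapter 4 exchange them. Neither correction changes the explicit relations of length 2 on which the counterexample rests.

For a nonempty word $w$, Manin's noncommutative relations read
$$r_S(w)=\sum_{w=w_1w_2}w_1*w_2^S,\qquad r_U(w)=\sum_{w=w_1w_2w_3}w_1^{U^2}*w_2^U*w_3,$$
where empty factors are allowed. Let $\mathcal B_n\subset\mathbb Z[G_n]$ be the left ideal generated by the $2n$ elements
$$r(e_1\cdots e_a)*(e_{a+1}\cdots e_n),\qquad r\in\{r_S,r_U\},\ 1\le a\le n .$$

**Theorem A.** *Let $n\ge1$.*

1. *An element of $\mathbb Z[G_n]$ kills $MP(\mathbf k)$ for every $\mathbf k$ if and only if it lies in $\mathcal B_n$.*
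2. *We have $\mathcal B_n\cap\mathbb Z[\Gamma^n]=\mathcal I_n$ and $\mathcal A_n\subset\mathcal B_n$. In particular $MP(\mathbf k)\subset W_{\mathbf k}\otimes\mathbb C$. Moreover $\mathcal A_n=\mathcal B_n$ for $n\le2$.*

Thus $V_{\mathbf k}^{\mathfrak S_n}[\mathcal B_n]$ is the smallest space that can be cut out by relations valid in all weights. Provost's ideal $\mathcal I_n$ is optimal in the same sense among relations that involve no permutation. We do not claim that $\mathcal A_n=\mathcal B_n$ for $n\ge3$.

The noncommutative symbols used in the proof are Manin's [M1, M2]; see also [MM]. The idea of a recursion over the faces of a simplex is Provost's. The further ingredient here is an asymptotic argument in which the weight tends to infinity. For the related question of independence of iterated integrals as functions on the half-plane, see [Mat].

### 3. Explicit description for $n=2$

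The map $P\mapsto(P,P|(S,S))$ identifies $W_{\mathbf k}$ with the space $W\subset V_{k_1}\otimes V_{k_2}$ of polynomials killed on the right by
$$\begin{gathered}(1+S,1+S),\quad(1+(S,S))(N,1),\quad(1+(S,S))(1,N),\quad(N,N),\\(S,S)+(S,SU^2)+(SU^2,SU^2)+(1,U^2)-(U,U).\end{gathered}\tag{2}$$
These are the generators listed in [P1, Introduction, §6]. We derive them again in §4.4.

Let $W_k\subset V_k$ be the common kernel of $1+S$ and $N$. The boundary part in length 2 is
$$E=(W_{k_1}\otimes1)+V[I_D]+(X_1^{k_1-2}\otimes W_{k_2}),$$
where $V[I_D]$ is the common kernel of $1+(S,S)$ and $1+(U,U)+(U^2,U^2)$. As formulated in [P1, Chapter 3 and §4.1], statement (M) says that $W$ is the smallest rational subspace containing $E$ whose complexification contains all the $P_{f,g}$.

Put $H_k=W_k/\mathbb Q(1-X^{k-2})$.

**Theorem B.**

1. *The map $P\mapsto P|(1+(S,S))$ induces an isomorphism from $W/E$ onto $H_{k_1}\otimes H_{k_2}$ if $k_1\ne k_2$. If $k_1=k_2=k$, it induces an isomorphism onto the kernel of Haberland's form $\beta:H_k\otimes H_k\to\mathbb Q$.*
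2. *If $k_1=k_2=k$ and $\dim S_k\ge2$, for instance if $k=24$, then (M) is false.*
3. *Let $\mathrm{Per}$ be the span of the $P_{f,g}$. The decomposition $W\otimes\mathbb C=\mathrm{Per}\oplus\overline{\mathrm{Per}}\oplus(E\otimes\mathbb C)$ of [P1, Introduction, §6] is false whenever $S_{k_1}$ and $S_{k_2}$ are both nonzero.*

The closest earlier work is Provost's sequel [P2]. It restates (M) for $n=2$, drops the generator $(N,N)$, and gives the injection in part 1. It examines surjectivity numerically in small weights and leaves the general case open.

Magnusson and Raum [MR] prove a scalar-valued counterpart of Proposition 3.3 below. The identity $\beta(P_f,P_g)=0$, which we recover along the way, is due to Paşol and Popa [PP].

### 4. Organization of the text

Chapter 1 lists the classical facts needed for Theorem B. Chapter 2 sets up iterated integrals and Manin's symbols. Chapters 3 and 4 prove Theorems B and A respectively. The formulas in multiple zeta values of [P1, Chapter 2] are independent of (M) and are not examined.

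## Chapter 1. Reminders on simple periods

Write $P_f=\int_0^\infty\omega_f$. The representations $V_k$ are absolutely irreducible and pairwise non-isomorphic. Each carries a nondegenerate, symmetric, $\Gamma$-invariant rational form $[\ ,\ ]$. For $A,B\in W_k$ put
$$\beta(A,B)=[A,B|(U-U^2)].$$
Since $T=U^2S$, $A|S=-A$ and $B|S=-B$, this equals $-[A|(T-T^{-1}),B]$. We use three classical theorems.

- **(F1) Eichler–Shimura** (see [KZ]). The map $(f,\bar g)\mapsto P_f+\overline{P_g}$ is an isomorphism $S_k\oplus\overline{S_k}\to H_k\otimes\mathbb C$.
- **(F2) Rationality of the Hecke action** (see [Z]). For each $m\ge1$ there is a $\mathbb Q$-linear endomorphism $t_m$ of $H_k$ such that $t_mP_f=P_{T_mf}$ in $H_k\otimes\mathbb C$ for all $f\in S_k$.
- **(F3) Haberland's formula** (see [KZ], [PP]). There is a constant $c_k\neq0$ such that $\beta(P_f,\overline{P_g})=c_k\langle f,g\rangle$, where $\langle\ ,\ \rangle$ is the Petersson product.

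## Chapter 2. Iterated integrals

### 2.1. Noncommutative symbols (after Manin)

Let $\mathrm{Sh}$ be the free abelian group on all words, with the product $*$. It is a commutative ring, graded by the multiset of labels. Let $\mathcal B$ be the ideal generated by all the $r_S(w)$ and $r_U(w)$ with $w$ nonempty. This ideal is homogeneous, and its component with labels $1,\dots,n$ is $\mathcal B_n$. Put $R=\mathrm{Sh}/\mathcal B$.

A formal series $J=\sum_wJ(w)\,w$ over a commutative ring $\Lambda$ is *group-like* if $w\mapsto J(w)$ defines a ring homomorphism $\mathrm{Sh}\to\Lambda$. We use two standard properties of such series [Re].

- They form a group under concatenation, with $J^{-1}(\ell_1\cdots\ell_m)=(-1)^mJ(\ell_m\cdots\ell_1)$.
- They are preserved when Lie polynomials are substituted for the letters, because such a substitution commutes with the coproduct dual to $*$.

Let $\Gamma$ act on series by $(gJ)(w)=J(w^g)$. A *symbol* is a family of group-like series $J_{a,b}$, indexed by pairs of cusps, such that
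$$J_{a,b}J_{b,c}=J_{a,c},\qquad J_{ga,gb}=gJ_{a,b}.$$

**Lemma 2.1.** *There is a symbol $\mathbf J_{a,b}=\sum_w\{w\}_{a,b}\,w$ over $R$ for which $\{w\}_{0,\infty}$ is the class of $w$. For every symbol $J$ over $\Lambda$, the homomorphism $J_{0,\infty}$ kills $\mathcal B$, and the induced map $R\to\Lambda$ sends $\mathbf J$ to $J$.*

*Proof.* A group-like series $K$ kills $\mathcal B$ exactly when
$$K\cdot SK=1,\qquad U^2K\cdot UK\cdot K=1.$$
For $K=J_{0,\infty}$, these identities come from the loops $0\to\infty\to0$ and $\infty\to1\to0\to\infty$.

Now take for $K$ the quotient map $\mathrm{Sh}\to R$. The group $\Gamma$ acts simply transitively on the oriented edges of the Farey triangulation, so we may attach $gK$ to the edge $(g0,g\infty)$. The two identities say that opposite edges carry inverse series and that the product around each triangle is $1$. The triangulation is connected and simply connected. Hence the product along an edge path from $a$ to $b$ depends only on $a$ and $b$, and this defines $\mathbf J_{a,b}$.

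Every symbol $J$ is obtained from $J_{0,\infty}$ by these same products, which gives the last assertion. ∎

### 2.2. The symbol given by integration

Let $\mathfrak m$ be the set of polynomials in $z$ whose coefficients are holomorphic functions of $q=e^{2\pi\mathrm iz}$ on $|q|<1$ vanishing at $q=0$. It is stable under products and differentiation, and each of its elements has a primitive in $\mathfrak m$.

Let $\mathcal O$ be the ring of holomorphic functions $h$ on the half-plane such that $h\circ\gamma\in\mathbb C+\mathfrak m$ for all $\gamma\in\Gamma$. Such a function has a value at each cusp.

Call a 1-form $\eta$ *admissible* if $\gamma^*\eta\in\mathfrak m\,dz$ for all $\gamma$, or equivalently if $\eta\in d\mathcal O$. The admissible forms make up a $\Gamma$-stable $\mathcal O$-module. It contains
$$\Omega=\mathrm{span}\{f(z)z^m\,dz:\ k\ge4,\ f\in S_k,\ 0\le m\le k-2\}.$$

Given a family $\eta=(\eta_i)$ of admissible forms and a word $w=e_{i_1}(\gamma_1)\cdots e_{i_m}(\gamma_m)$, put
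$$I_{a,b}(w;\eta)=\int_a^b\gamma_1^*\eta_{i_1}\cdots\gamma_m^*\eta_{i_m}.$$
By induction on $m$, the function $z\mapsto I_{z,\infty}(w;\eta)$ lies in $\mathcal O$. Chen's formulas for shuffles, composition of paths and change of variables [Ch] show that $I$ is a symbol. Lemma 2.1 therefore gives a ring homomorphism
$$\iota_\eta:R\to\mathbb C,\qquad\{w\}_{a,b}\mapsto I_{a,b}(w;\eta).$$

For $x\in\mathbb Z[G_n]$ we have $x\cdot(P^\sigma_{f_1,\dots,f_n})_\sigma=I_{0,\infty}(x;\omega_{f_1},\dots,\omega_{f_n})$. Extracting coefficients and using multilinearity, we obtain
$$x\text{ kills every }MP(\mathbf k)\iff\iota_\eta(x)=0\text{ for all }\eta\in\Omega^n.\tag{3}$$
In particular, $\mathcal B_n$ kills every $MP(\mathbf k)$.

## Chapter 3. The biperiod polynomial

Put $V=V_{k_1}\otimes V_{k_2}$, $s=(S,S)$ and $u=(U,U)$. For $Q\in V$, put $Q'=Q-Q|(U,U^2)$.

### 3.1. The relations of length 2

**Lemma 3.1.** *The elements (2) generate the same right ideal as*
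$$(1+S,1+S),\quad(1+s)(N,1),\quad(1+s)(1,N),\quad\rho=1+u+u^2-(1+s)\big(1-(U,U^2)\big).\tag{4}$$
*Consequently $P\in W$ if and only if*
$$Q:=P|(1+s)\in W_{k_1}\otimes W_{k_2}\qquad\text{and}\qquad P|(1+u+u^2)=Q'.\tag{5}$$

*Proof.* The last element of (2) equals $(1+s)(N,U^2)-\rho$, and
$$(N,N)=\rho\,(1,N)+(1+s)(1-U,N).$$
This gives the first assertion. For the second, note that $(1+S,1+S)=(1+s)(1+S,1)=(1+s)(1,1+S)$. ∎

**Lemma 3.2.**

1. *We have $P_{f,g}\in W\otimes\mathbb C$, with $Q=P_f\otimes P_g$.*
2. *Put $p=1-X^{k-2}$ in each weight. Then $E\subset W$, and $E$ is the set of $P\in W$ with $Q\in W_{k_1}\otimes p+p\otimes W_{k_2}$.*

*Proof.* 1. Applying $|(\gamma,\gamma)$ to $P=P_{f,g}$ replaces $\int_0^\infty$ by $\int_{\gamma^{-1}0}^{\gamma^{-1}\infty}$. Composition of paths along $0\to\infty\to0$ gives $P|(1+s)=P_f\otimes P_g$. Along $\infty\to1\to0\to\infty$ it gives
$$P|(1+u+u^2)+Q|\big((U,U^2)+(U,1)+(U^2,1)\big)=0.$$
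Since $Q|(N,1)=0$, this is (5).

2. Put $\theta_j=1|U^j$. Then $\theta_2=1|S=X^{k-2}$ and $p=\theta_0-\theta_2$. Let $A\in W_{k_1}$ and $B\in W_{k_2}$.

For $P=A\otimes\theta_0$ we have $Q=A\otimes p$. Using $A|N=0$,
$$Q'=A\otimes(\theta_0-\theta_2)-A|U\otimes(\theta_2-\theta_1)=P|(1+u+u^2).$$
For $P=\theta_2\otimes B$ we have $Q=-p\otimes B$. Using $B|N=0$,
$$Q'=(\theta_2-\theta_0)\otimes B-(\theta_0-\theta_1)\otimes B|U^2=P|(1+u+u^2).$$
Finally, by (5), the elements of $W$ with $Q=0$ are exactly those of $V[I_D]$. ∎

### 3.2. Computation of $W/E$

**Proposition 3.3.** *Let $Q\in W_{k_1}\otimes W_{k_2}$. If $k_1\ne k_2$, the system (5) has a solution $P\in V$. If $k_1=k_2$, it has a solution if and only if $\beta(Q)=0$.*

*Proof.* We have $Q|s=Q$. We also have $Q'|u=Q'$, because
$$\big(1-(U,U^2)\big)(1-u)=(N,1)-(U,N).$$
Since $s^2=u^3=1$, the two equations of (5) have the solution sets
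$$\tfrac12Q+V|(1-s)\qquad\text{and}\qquad\tfrac13Q'+V|(1-u).$$
These meet exactly when $\frac12Q-\frac13Q'$ lies in $V|(1-s)+V|(1-u)$. As $S$ and $U$ generate $\Gamma$, this means that it is killed by every linear form on $V$ invariant under the diagonal action.

By Schur's lemma, the only such form is zero if $k_1\neq k_2$. If $k_1=k_2$, these forms are the multiples of $[\ ,\ ]$. For $Q=A\otimes B$, the value of $[\ ,\ ]$ on $\frac12Q-\frac13Q'$ is
$$\tfrac16[A,B]+\tfrac13[A|U,B|U^2]=\tfrac16[A,B|(1+2U)]=\tfrac16\beta(A,B).$$
The general case follows by linearity. ∎

By Lemma 3.2 and Proposition 3.3, the form $\beta$ vanishes on $W_k\otimes p+p\otimes W_k$, so it descends to $H_k\otimes H_k$. The same two statements give Theorem B(1), together with
$$\beta(P_f,P_g)=0\qquad(f,g\in S_k).\tag{6}$$

### 3.3. Failure of minimality

*Proof of Theorem B(2).* Suppose $\dim S_k\ge2$. Some Hecke operator $T_m$ is not scalar on $S_k$. Otherwise the identity $a_m(f)=a_1(T_mf)$ would show that $f$ is determined by $a_1(f)$.

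For this $m$, define a rational linear form on $H_k\otimes H_k$ by
$$\beta_m(A\otimes B)=\beta(t_mA,B),$$
and put
$$W'=\{P\in W:\ \beta_m(P|(1+s))=0\}.$$
This rational subspace contains $E$, since $E$ maps to zero in $H_k\otimes H_k$. Its complexification contains every $P_{f,g}$, since (F2) and (6) give
$$\beta_m(P_f\otimes P_g)=\beta(P_{T_mf},P_g)=0.$$

Suppose that $W'=W$. By Theorem B(1), $\beta_m$ then vanishes on $\ker\beta$, so $\beta_m=\lambda\beta$ for some $\lambda\in\mathbb Q$. Evaluating at $P_f\otimes\overline{P_g}$ and using (F3), we get $\langle T_mf,g\rangle=\lambda\langle f,g\rangle$ for all $f,g$. Hence $T_m$ is scalar, a contradiction. So $W'\subsetneq W$, and (M) fails. ∎

*Proof of Theorem B(3).* Let $d_j=\dim S_{k_j}\geq1$. By (F1) and Theorem B(1),
$$\dim W/E\ge4d_1d_2-1>2d_1d_2\ge\dim(\mathrm{Per}+\overline{\mathrm{Per}}).\qquad∎$$

**Remark.** For $\mathbf k=(12,12)$, the form $\beta$ is alternating and nonzero on the plane $H_{12}$, so $W/E=\mathrm{Sym}^2H_{12}$. In a rational basis made of an even and an odd polynomial, $P_\Delta$ has coordinates $(\mathrm i\Omega_+,\Omega_-)$ with $\Omega_\pm\in\mathbb R^\times$. In this weight, (M) is therefore equivalent to $(\Omega_+/\Omega_-)^2\notin\mathbb Q$. That irrationality is deduced from (M) in [P2]. Theorem B removes the general basis for this deduction, without deciding the irrationality itself.

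## Chapter 4. Relations satisfied by the multiperiod polynomial

### 4.1. Letting the weight grow

**Lemma 4.1.** *Let $h_a\in\mathcal O$ be indexed by finitely many cusps $a$. If $\sum_a\int_{\mathrm i}^ah_a\eta=0$ for all $\eta\in\Omega$, then every $h_a$ is zero.*

*Proof.* Fix a real irrational $\xi$, and let $E_4=1+240q+\cdots$. We test against
$$\eta_m=\Delta(z)E_4(z)^m(z-\xi)^\nu\,dz\in\Omega,\qquad\nu=4m+10,\quad m\to\infty.$$

Let $a$ be a cusp with $h_a\neq0$. Choose $\gamma=\left(\begin{smallmatrix}r&r'\\s&s'\end{smallmatrix}\right)$ with $\gamma\infty=a$. Then
$$\gamma^*\eta_m=\lambda_a^\nu\,\Delta E_4^m\,(z-x)^\nu dz,\qquad\lambda_a=r-s\xi\neq0,\quad x=\gamma^{-1}\xi .$$
The function $(h_a\circ\gamma)\Delta$ is a nonzero element of $\mathfrak m$. On the ray $z=x+\mathrm it$ it is therefore asymptotic to $\kappa t^de^{-2\pi lt}$, for some $\kappa\ne0$ and integers $d=d_a\ge0$, $l=l_a\ge1$.

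Integrate from $\gamma^{-1}\mathrm i$ to $x+\mathrm i$, and then up this ray. The part of the path before $t=\sqrt\nu$ contributes $O(C^\nu\nu^{\nu/2})$ for a constant $C$. This is $o(\epsilon^\nu\nu!)$ for every $\epsilon>0$. For $t\ge\sqrt\nu$, the factor $E_4^m$ tends uniformly to $1$. Hence
$$\int_{\mathrm i}^ah_a\eta_m\sim\kappa(\mathrm i\lambda_a)^\nu\int_0^\infty t^{\nu+d}e^{-2\pi lt}\,dt ,$$
and so, for some constant $C_a>0$,
$$\left|\int_{\mathrm i}^ah_a\eta_m\right|\sim C_a\,\nu^{d_a}\,\nu!\left(\frac{|\lambda_a|}{2\pi l_a}\right)^{\nu}.$$

Since $\xi$ is irrational, the number $|r-s\xi|/l$ determines the cusp $r/s$. The numbers $|\lambda_a|/l_a$ are thus distinct. If any $h_a$ were nonzero, one term of the sum would dominate all the others, and the sum could not vanish. ∎

### 4.2. Two properties of the ring $R$

**Lemma 4.2.** *The image of $\mathbb Z[G_n]$ in $R$ is spanned by the elements $y\,\{e_1v\}_{a,\infty}$. Here $a\in\mathbb Q$, the word $v$ has distinct labels in $\{2,\dots,n\}$, and $y\in R$ is homogeneous in the remaining labels.*

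*Proof.* We use induction on $n$. A product of two homogeneous elements of positive length has the required form, by the induction hypothesis applied to the factor containing the label $1$. So we may work modulo such products.

Consider a word $w'\ell w''$ in which the letter $\ell$ has label $1$. If $w'$ is nonempty, then $w'*(\ell w'')$ is the sum of $w'\ell w''$ and of words in which $\ell$ occurs earlier. We are thus reduced to words that begin with the label $1$, that is, to words $(e_1v)^\gamma$. Modulo products,
$$\{(e_1v)^\gamma\}_{0,\infty}=\{e_1v\}_{\gamma0,\gamma\infty}\equiv\{e_1v\}_{\gamma0,\infty}-\{e_1v\}_{\gamma\infty,\infty}.$$
Since $\{e_1v\}_{\infty,\infty}=0$, the lemma follows. ∎

**Lemma 4.3.** *Fix a label $i$ and a cusp $c$, and put $D_a=\sum_{\gamma:\,\gamma a=c}e_i(\gamma)$. There is a derivation $\delta_{i,c}$ of $R$ such that, coefficient by coefficient,*
$$\delta_{i,c}\mathbf J_{a,b}=\mathbf J_{a,b}D_b-D_a\mathbf J_{a,b}.\tag{7}$$

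*Proof.* Over $R[\varepsilon]/(\varepsilon^2)$, the series $1+\varepsilon D_a$ is group-like, and $gD_a=D_{ga}$. Hence
$$(1-\varepsilon D_a)\,\mathbf J_{a,b}\,(1+\varepsilon D_b)$$
is a symbol. By Lemma 2.1 it is the image of $\mathbf J$ under a ring homomorphism. This homomorphism is the identity modulo $\varepsilon$, so it has the form $\mathrm{id}+\varepsilon\delta_{i,c}$ with $\delta_{i,c}$ a derivation. ∎

### 4.3. Computation of the ideal of relations

*Proof of Theorem A(1).* By (3), it remains to show that if $x\in\mathbb Z[G_n]$ satisfies $\iota_\eta(x)=0$ for all $\eta\in\Omega^n$, then $x=0$ in $R$. We use induction on $n$. The case $n=0$, where $x$ is an integer, is trivial.

By Lemma 4.2 we can write, in $R$,
$$x=\sum_{a\in\mathbb Q}\sum_vy_{a,v}\,\{e_1v\}_{a,\infty}.$$
We show that every $y_{a,v}$ is zero.

*Step 1: separating the cusps $a$.* Fix $\eta_2,\dots,\eta_n\in\Omega$ and put
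$$h_a(z)=\sum_v\iota_\eta(y_{a,v})\,I_{z,\infty}(v;\eta)\in\mathcal O.$$
These functions do not depend on $\eta_1$. For every $\eta_1\in\Omega$ we have
$$0=\iota_\eta(x)=\sum_a\int_a^\infty h_a\eta_1=\int_{\mathrm i}^\infty\Big(\sum_ah_a\Big)\eta_1-\sum_a\int_{\mathrm i}^ah_a\eta_1 .$$
By Lemma 4.1, each $h_a$ is zero.

Evaluating $h_a$ at a cusp $b$ shows that $\iota_\eta$ kills $\sum_vy_{a,v}\{v\}_{b,\infty}$. This element is homogeneous with labels $2,\dots,n$, and the forms $\eta_2,\dots,\eta_n$ were arbitrary. The induction hypothesis gives
$$\sum_vy_{a,v}\,\{v\}_{b,\infty}=0\quad\text{in }R,\text{ for all }a\text{ and }b.\tag{8}$$

*Step 2: separating the words $v$.* Choose representatives in $\mathrm{Sh}$ of the $y_{a,v}$. Let $F\subset\Gamma$ be the finite set of matrices occurring in these representatives and in the words $v$. Choose a cusp $b$ such that the points $\gamma b$, for $\gamma\in F$, are distinct and lie outside $F0\cup F\infty$. This excludes only finitely many $b$.

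For a letter $\ell=e_i(\gamma)$ with $\gamma\in F$, put $\delta_\ell=-\delta_{i,\gamma b}$. By (7) and the choice of $b$, this derivation has two properties.

- It kills every $y_{a,v}$.
- If the matrices of a word $v$ lie in $F$, it sends $\{v\}_{b,\infty}$ to $\{v'\}_{b,\infty}$ when $v=\ell v'$, and to $0$ otherwise.

Fix $a$ and suppose that some $y_{a,v}$ is nonzero. Take such a word $v=\ell_1\cdots\ell_m$ of maximal length. Applying $\delta_{\ell_m}\cdots\delta_{\ell_1}$ to (8) leaves $y_{a,v}=0$, a contradiction. ∎

### 4.4. Faces, and comparison with $\mathcal I_n$ and $\mathcal A_n$

Let $w\in G_n$. Let $e_i(\gamma)$ be its letter with label $i$, and let $\hat w$ be $w$ with this letter deleted. For a cusp $c$, a label $j\ne i$ and $g\in\Gamma$, define the *faces* of $w$ by
$$\begin{aligned}\partial_{i,c}w&=\big(\mathbb 1[e_i(\gamma)\text{ is last and }\gamma\infty=c]-\mathbb 1[e_i(\gamma)\text{ is first and }\gamma0=c]\big)\,\hat w,\\ \partial_{i,j,g}w&=\big(\mathbb 1[\text{the next letter is }e_j(g^{-1}\gamma)]-\mathbb 1[\text{the previous letter is }e_j(g^{-1}\gamma)]\big)\,\hat w.\end{aligned}$$
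Extend these maps linearly. The next result shows that $\mathcal B_n$ is an intersection over faces, which is the kind of description sought in [P1].

**Proposition 4.4.** *For $n\geq1$, an element $x\in\mathbb Z[G_n]$ lies in $\mathcal B$ if and only if all its faces do.*

*Proof.* Let $x\in\mathcal B$. By (7) at $(a,b)=(0,\infty)$, the class of $\partial_{i,c}x$ in $R$ is $\delta_{i,c}$ applied to the class of $x$. It is therefore zero.

Next, make the following substitution in $\mathbf J$, for all $\gamma\in\Gamma$, leaving the other letters fixed:
$$e_i(\gamma)\mapsto0,\qquad e_j(\gamma)\mapsto e_i(g\gamma)e_j(\gamma)-e_j(\gamma)e_i(g\gamma).$$
It replaces letters by Lie polynomials and commutes with the action of $\Gamma$, so the result is a symbol $J$. The value $J_{0,\infty}(x)$ is the class of $\partial_{i,j,g}x$, and it vanishes by Lemma 2.1.

Conversely, suppose that all the faces of $x$ lie in $\mathcal B$. Let $\eta\in\Omega^n$, and write $\eta_1=dh$ with $h\in\mathcal O$. Integrating first in the variable with label $1$ gives
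$$\iota_\eta(x)=\sum_ch(c)\,\iota_\eta(\partial_{1,c}x)+\sum_{j,g}\iota_{\eta^{j,g}}(\partial_{1,j,g}x).$$
Here $\eta^{j,g}$ is $\eta$ with $\eta_j$ replaced by the admissible form $(h\circ g)\eta_j$. The right side is zero, so $x\in\mathcal B$ by (3) and Theorem A(1). ∎

*Proof of Theorem A(2).* We prove $\mathcal B_n\cap\mathbb Z[\Gamma^n]=\mathcal I_n$ by induction. For $n=1$ both sides are $\langle1+S,N\rangle$.

Let $n\ge2$ and $x\in\mathbb Z[\Gamma^n]$. After renumbering the labels in order, the faces of $x$ lie in $\mathbb Z[\Gamma^{n-1}]$. Only the following can be nonzero.

- The faces $\partial_{1,c}x$ collect the terms of $x$ according to the coset $\gamma_1\langle US\rangle$. They all lie in $\mathcal I_{n-1}$ exactly when $x$ lies in the first ideal of (1).
- The faces $\partial_{n,c}x$ collect the terms according to $\gamma_n\langle T\rangle$. In the same way they give the last ideal of (1).
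- The faces $\partial_{j,j+1,g}x$, for $g\in\Gamma$, are the coordinates of $x$ in the free right $\phi_j(\mathbb Z[\Gamma^{n-1}])$-module $\mathbb Z[\Gamma^n]$, with the $j$-th factor $\Gamma$ as basis. They all lie in $\mathcal I_{n-1}$ exactly when $x\in\langle\phi_j(\mathcal I_{n-1})\rangle$. The same holds for the faces $-\partial_{j+1,j,g}x$, with the $(j+1)$-th factor as basis.

Proposition 4.4 now completes the induction.

Since $\mathcal B$ is an ideal for $*$, it contains the generators $x*(e_{a+1}\cdots e_n)$ of $\mathcal A_n$. It contains the last generator because $S\mathbf J_{0,\infty}=\mathbf J_{0,\infty}^{-1}$. Hence $\mathcal A_n\subset\mathcal B_n$, with equality for $n=1$.

For $n=2$, let $\pi:\mathbb Z[G_2]\to\mathbb Z[\Gamma^2]$ be the $\Gamma^2$-linear projection with $\pi(e_2e_1)=s=(S,S)$. Its kernel lies in $\mathcal A_2$. Therefore $\pi(\mathcal B_2)=\mathcal I_2$, and $\mathcal B_2=\mathcal I_2+\ker\pi=\mathcal A_2$. ∎

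**Corollary 4.5.** *The image of $\mathcal I_2$ under inversion is the right ideal generated by the elements (2). Hence $W_{\mathbf k}=\{(P,P|s):P\in W\}$ for $n=2$.*

*Proof.* For $r\in\{r_S,r_U\}$ we have $r(e_1e_2)+r(e_2e_1)=r(e_1)*r(e_2)$. So the $\Gamma^2$-module $\mathcal B_2$ is generated by the elements $r(e_1)*e_2$, $e_1*r(e_2)$ and $r(e_1e_2)$.

For $r=r_S$, all three have image $(1+S,1+S)$ under $\pi$. For $r=r_U$, the images are $(N,1)(1+s)$, $(1,N)(1+s)$ and
$$1+u+u^2+\big((U^2,U)+(U^2,1)+(U,1)\big)(1+s).$$
Subtract $(N,1)(1+s)$ from the last image and apply inversion. This gives the list (4), and Lemma 3.1 proves the first assertion. The second follows from $\mathcal A_2=\mathcal I_2+\ker\pi$. ∎
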